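# Unbounded matching deficiency in transversal designs and Steiner systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every large Latin square has a partial transversal missing at most one row, and every large Steiner triple system has a matching missing at most four points. We show that for suitable larger block sizes no constant bound holds in either setting. There are seven mutually orthogonal Latin squares of order $n=8^d$ whose common partial transversals all have size $n-\Omega(\log n)$. This disproves a conjecture of Kelly. For larger fixed block sizes, the deficiency can exceed any prescribed power of $\log n$. We also construct Steiner systems $S(2,65,v)$ in which every matching misses $\Omega(\log v)$ points.

## 1. Introduction

A *transversal design* $\mathrm{TD}(k,n)$ has $k$ disjoint groups of $n$ points. Its blocks contain one point from each group, and any two points from different groups lie in exactly one block. It is equivalent to $k-2$ mutually orthogonal Latin squares of order $n$. A *Steiner system* $S(2,k,v)$ has $v$ points and blocks of size $k$, with every pair of points in exactly one block.

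A *matching* is a set of pairwise disjoint blocks. Let $U(\mathcal D)$ be the least number of points left uncovered by a matching of the design $\mathcal D$.

### Previous results

For $k=3$, the Ryser–Brualdi–Stein conjecture asserts that every $\mathrm{TD}(3,n)$ has a matching of size $n-1$. Brouwer's conjecture [4] asserts that $U\le4$ for Steiner triple systems. Keevash, Pokrovskiy, Sudakov and Yepremyan [10] proved $U=O(\log n/\log\log n)$ for both kinds of design of order $n$. Montgomery [11] then proved both statements for all sufficiently large orders.

Kelly proposed the following extension, which we quote from Gould and Kelly [7]. A *partite $(t,k,n)$-Steiner system* is defined like a $\mathrm{TD}(k,n)$, with $t$ points from different groups in place of two.

**Conjecture (Kelly).** *For fixed $k$ and $t$, every partite $(t,k,n)$-Steiner system has chromatic index $(n+O(1))^{t-1}$, and consequently a matching of size at least $n-O(1)$.*

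For $t=2$ and fixed $k\ge4$, the best upper bound I know is $U\le n^{1-1/(k-1)-\eta}$ for some $\eta=\eta(k)>0$ and large $n$. It is due to Kang, Kühn, Methuku and Osthus [9], improving on Alon, Kim and Spencer [1], and it also holds for Steiner systems of order $n$.

Known lower bounds come from transversal-free nets (see [8]), from triple systems without parallel classes [5], and from partial spreads. For example, every matching of lines in $\mathrm{PG}(2m,q)$ misses at least $q^2=(k-1)^2$ points [3]. To my knowledge, all previous lower bounds on $U$ are bounded in terms of $k$.

### New results

**Theorem 1.** *Let $q=2^e$ with $e\ge3$, and let $n=q^d$ with $d\ge3$.*

*(a) There is a $\mathrm{TD}(q+1,n)$ with $U\ge d/4$.*

*(b) If $h$ is a positive integer with $2h+2\le e$, there is a $\mathrm{TD}(q+1,n)$ with*
$$U\ge\frac12\left\lfloor\frac{d+1}{2h+2}\right\rfloor^{h}.$$

A largest matching in a $\mathrm{TD}(k,n)$ has $n-U/k$ blocks, so the chromatic index is at least $n^2/(n-U/k)\ge n+U/k$. Thus **both assertions of Kelly's conjecture are false**, already for $t=2$ and $k=9$. The bound $O(\log n/\log\log n)$ of [10] also fails for $k=9$. By (b), there is no bound $O_k((\log n)^C)$ with $C$ independent of $k$.

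The corresponding extension of Brouwer's conjecture is false too.

**Theorem 2.** *Let $q=2^e$ with $e\ge6$, let $L\ge3$, and put $v=(q^{2L}-1)/(q-1)$. There is an $S(2,q+1,v)$ with*
$$U\ge L/2>\tfrac14\log_q v.$$

Note that here the block size divides $v$.

### Method

The starting point is an idea of Danziger, Mendelsohn and Traetta [6]. They construct even cycle systems without parallel classes by gluing copies of an *intersecting* design, one in which any two blocks meet, along a common set of points. That set then cannot be covered by disjoint blocks.

We glue copies of a projective plane along a common line. In [6], blocks from different copies also meet. We cannot arrange this, since each of our blocks uses only one point of the common line. Instead we twist the planes so that a polynomial summation identity forces two particular blocks of any very large matching into the *same* copy, where they meet. We do this along many lines at once, and show that a small uncovered set cannot invalidate the identity for all of them.

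The identity is in the tradition of Euler's parity argument and the Delta lemma (see [13]). It uses the classical fact that forms of degree $q-1$ are orthogonal to lines (see [2]). The twist uses the classical fact that, in characteristic two, a parabola meets the lines of all but two directions in an even number of points.

The only result we use without proof is Rado's theorem, in Section 4.

## 2. Twisted planes

Let $\mathbb F=\mathbb F_q$ with $q=2^e\ge8$, and let $\operatorname{Tr}:\mathbb F\to\mathbb F_2$ be the trace. Let $V$ be a finite-dimensional vector space over $\mathbb F$. Points, lines and planes are those of $\mathrm{PG}(V)$. We name a point by any vector spanning it, and identify a subspace with its set of points when convenient.

### 2.1 A summation identity

A *Frobenius product* is an expression
$$F=\phi_0\,\phi_1^{2}\,\phi_2^{4}\cdots\phi_{e-1}^{2^{e-1}},$$
where the $e$ *factors* $\phi_0,\dots,\phi_{e-1}$ are linear forms on $V$. Factors may coincide, and are always counted with multiplicity.

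Such an $F$ is homogeneous of degree $q-1$, so it is a well-defined function on points. For a set $X$ of points, write $F(X)=\sum_{x\in X}F(x)$.

Recall that $\sum_{c\in\mathbb F}c^m$ equals $1$ if $m$ is a positive multiple of $q-1$, and equals $0$ for all other $m\ge0$.

**Lemma 3.** *If $F$ is homogeneous of degree $q-1$ and $X$ is a subspace of vector dimension at least $2$, then $F(X)=0$.*

*Proof.* In coordinates on $X$, each monomial of $F$ has some exponent smaller than $q-1$. So $F$ sums to zero over the vectors of $X$. This sum counts each point $q-1$ times, and $q-1=1$ in $\mathbb F$. ∎

The point set of each design below is either $\mathrm{PG}(V)$ or the complement of a subspace of vector dimension at least $2$. By Lemma 3, $F$ sums to zero over it. Hence, if $M$ is a matching with uncovered set $R$, then
$$\sum_{B\in M}F(B)=0\quad\text{for every form $F$ of degree $q-1$ vanishing on $R$.}\tag{1}$$
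Blocks that are lines contribute zero to this sum, again by Lemma 3.

### 2.2 The twist

Fix $\gamma\in\mathbb F\setminus\mathbb F_2$. For $\epsilon\in\mathbb F_2$ and $\lambda,\mu\in\mathbb F$, put
$$w_\epsilon(\lambda,\mu)=\mu+\gamma\lambda^2+\epsilon(\lambda^2+\lambda).$$
Since $\operatorname{Tr}(\lambda^2+\lambda)=0$, the values $w_0(\lambda,\mu)$ and $w_1(\lambda,\mu)$ have the same trace. Call it $\epsilon(\lambda,\mu)$, and define
$$w(\lambda,\mu)=w_{\epsilon(\lambda,\mu)}(\lambda,\mu).$$
Then for every $c\in\mathbb F$,
$$w(\lambda,\mu)=c\iff w_{\operatorname{Tr}c}(\lambda,\mu)=c.\tag{2}$$
In particular, $\mu\mapsto w(\lambda,\mu)$ is a bijection for each $\lambda$.

An *axis* is a line $\ell=\langle a,b\rangle$ with a chosen ordered basis $(a,b)$. For each plane $\Pi\supset\ell$, fix a vector $z_\Pi$ with $\Pi=\langle z_\Pi,a,b\rangle$. The *twist* of $\Pi$ is the permutation of its points that fixes $\ell$ pointwise and maps
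$$z_\Pi+\lambda a+\mu b\ \longmapsto\ z_\Pi+\lambda a+w(\lambda,\mu)\,b.$$

The twist preserves every line of $\Pi$ through $b$. Every other line of $\Pi$ has the form
$$\{a+ub\}\cup\{z_\Pi+\lambda a+(u\lambda+\mu_0)b:\lambda\in\mathbb F\}$$
with $u,\mu_0\in\mathbb F$. We call its image a *twisted line* of $\Pi$, with axis $\ell$ and *slope* $u$. Since the twist is a permutation, **any two twisted lines of the same plane meet**.

A Frobenius product is *adapted* to $\ell$ if $\phi_0$ vanishes on $\ell$, and $\phi_s(a)=0$ and $\phi_s(b)=1$ for all $s\ge1$.

**Lemma 4.** *Let $B$ be a twisted line of $\Pi$ with axis $\ell$ and slope $u$, and let $F$ be a Frobenius product.*

*(i) If at least two factors of $F$ vanish on $\ell$, then $F(B)=0$.*

*(ii) If $F$ is adapted to $\ell$, then $F(B)=\phi_0(z_\Pi)$ for $u\in\{0,1\}$, and $F(B)=0$ for all other $u$.*

*Proof.* We use the following fact twice.

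> $(*)$ A product of at most $e-2$ maps $\mathbb F\to\mathbb F$, each affine over $\mathbb F_2$, sums to zero on every affine $\mathbb F_2$-subspace of dimension at least $e-1$.

Indeed, in binary coordinates on the subspace, each monomial of the product omits some variable, and so sums to zero.

In both (i) and (ii), $F$ vanishes at $a+ub$. Write $z=z_\Pi$ and $W(\lambda)=w(\lambda,u\lambda+\mu_0)$. Then
$$F(B)=\sum_{\lambda\in\mathbb F}F\bigl(z+\lambda a+W(\lambda)b\bigr).$$

(i) The map $\lambda\mapsto\epsilon(\lambda,u\lambda+\mu_0)$ is affine over $\mathbb F_2$. Its nonempty level sets therefore partition $\mathbb F$ into affine $\mathbb F_2$-subspaces of dimension at least $e-1$. On each of them $W$ is affine over $\mathbb F_2$, and hence so is each map
$$\lambda\mapsto\phi_s\bigl(z+\lambda a+W(\lambda)b\bigr)^{2^s}.$$
At least two of these $e$ maps are constant. Now apply $(*)$.

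(ii) Here $F(B)=\phi_0(z)\sum_\lambda g(W(\lambda))$, where
$$g(c)=\prod_{s=1}^{e-1}\bigl(c+\phi_s(z)\bigr)^{2^s}.$$
By (2), if $\operatorname{Tr}c=\epsilon$, then $W(\lambda)=c$ is equivalent to
$$(\gamma+\epsilon)\lambda^2+(u+\epsilon)\lambda=c+\mu_0.$$
As $\gamma+\epsilon\ne0$, this has exactly one solution if $u=\epsilon$, and zero or two solutions otherwise. So $\sum_\lambda g(W(\lambda))=0$ if $u\notin\{0,1\}$.

If $u\in\{0,1\}$, expand $g$ and discard all but its leading term by $(*)$. This gives
$$\sum_\lambda g(W(\lambda))=\sum_{\operatorname{Tr}c=u}g(c)=\sum_{\operatorname{Tr}c=u}c^{q-2}=\sum_{c\in\mathbb F}\Bigl(1+u+\sum_{s=0}^{e-1}c^{2^s}\Bigr)c^{q-2}=1.$$
In the last sum, only the term $s=0$ has exponent divisible by $q-1$. ∎

The next lemma is where the intersecting property enters.

**Lemma 5.** *Let $N$ be a family of pairwise disjoint twisted lines with axis $\ell$, one of which has slope $0$. Then there is a vector $z\notin\ell$ such that*
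$$\sum_{B\in N}F(B)=\phi_0(z)$$
*for every $F$ adapted to $\ell$.*

*Proof.* Twisted lines of equal slope meet on $\ell$. So $N$ has exactly one member of slope $0$, from a plane $\Pi$, and at most one of slope $1$. If it has none of slope $1$, take $z=z_\Pi$.

Otherwise, let the member of slope $1$ come from $\Pi'$. The two members are disjoint, so $\Pi'\ne\Pi$. Hence $z=z_\Pi+z_{\Pi'}$ does not lie in $\ell$. In both cases, Lemma 4(ii) gives the formula. ∎

### 2.3 Avoiding the uncovered points

**Lemma 6.** *Let $\ell_1,\dots,\ell_L$, with $L\ge2$, be $2$-dimensional subspaces whose sum is direct. Let $R$ be a set of fewer than $L/2$ points. Then some index $i$ satisfies*
$$\ell_i\cap(\langle R\rangle+\ell_j)=0\qquad\text{for all }j\ne i.$$

*Proof.* Suppose not. Then for every $i$, the space $\langle R\rangle$ contains a vector $r_i$ that lies in some $\ell_i\oplus\ell_j$ and has a nonzero $\ell_i$-component.

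Repeatedly choose an index $i$ at which all previously selected vectors have zero component, and select $r_i$. Each step rules out at most two indices, so we select at least $L/2$ vectors. They are linearly independent, contradicting $|R|<L/2$. ∎

We call such an index $i$ *free*. If $i$ is free, then $R$ contains no point of $\ell_i$. Moreover, for each $j\ne i$, every linear form on $\ell_i$ extends to a linear form on $V$ vanishing on $R$ and on $\ell_j$.

## 3. Transversal designs: proof of Theorem 1

### The construction

Let $\dim V=d+2$. Let $\sigma,\tau$ be independent linear forms, and put $\Sigma=\ker\sigma\cap\ker\tau$. Group the points outside $\Sigma$ by the ratio $(\sigma:\tau)$. The lines disjoint from $\Sigma$ are then the blocks of a $\mathrm{TD}(q+1,q^d)$.

Take pairwise disjoint axes $\ell_i=\langle a_i,b_i\rangle\subset\ker\sigma$ with $b_i\in\Sigma$ and $a_i\notin\Sigma$. Consider all planes $\Pi$ that contain some $\ell_i$ and are not contained in $\ker\sigma$.

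Such a plane meets $\ker\sigma$ in $\ell_i$, and meets $\Sigma$ only in $b_i$. The blocks inside it are therefore its lines not through $b_i$. They cover exactly the pairs of points of $\Pi$ that are not collinear with $b_i$, once each. The twisted lines of $\Pi$ cover the same pairs, once each.

Every block meets $\ker\sigma$ in exactly one point. It lies in exactly one of our planes if that point is on an axis, and in none otherwise. So we may simultaneously replace the blocks in all these planes by the twisted lines.

The result is a $\mathrm{TD}(q+1,q^d)$ whose blocks are lines and twisted lines. Every block through $a_i$ is a twisted line with axis $\ell_i$ and slope $0$. It remains to choose the axes.

### Proof of (a)

Let $L=\lfloor(d+1)/2\rfloor\ge d/2$. Take a basis of $V$ consisting of $a_1,b_1,\dots,a_L,b_L$ and one or two further vectors. Let $x_i,y_i$ be the coordinates dual to $a_i,b_i$. Let $\sigma$ be one of the further coordinates, and let $\tau=\sum_i x_i$. Apply the construction to the axes $\ell_i=\langle a_i,b_i\rangle$.

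Suppose a matching $M$ has uncovered set $R$ with $|R|<L/2$. Let $i$ be free. Then $a_i$ is covered, so Lemma 5 applies to the twisted lines of $M$ with axis $\ell_i$. It gives a vector $z\notin\ell_i$.

Choose a coordinate $\theta\notin\{x_i,y_i\}$ with $\theta(z)\ne0$. There is an index $j\ne i$ such that $\theta$ vanishes on every axis other than $\ell_j$. Let $\eta$ be a linear form that agrees with $y_i$ on $\ell_i$ and vanishes on $R$ and on $\ell_j$. Put
$$F=\theta\,\eta^2\,y_i^{\,q-4}.$$
This is the Frobenius product with factors $\theta,\eta,y_i,\dots,y_i$. It vanishes on $R$ and is adapted to $\ell_i$.

On every axis other than $\ell_i$, the factor $y_i$ vanishes, and so does at least one of $\theta,\eta$. By Lemmas 3, 4(i) and 5,
$$\sum_{B\in M}F(B)=\theta(z)\ne0.$$
This contradicts (1). Hence $U\ge L/2\ge d/4$. ∎

### Proof of (b)

Let $m=\lfloor(d+1)/(2h+2)\rfloor$. We may assume $m\ge1$. Take a basis of $V$ consisting of vectors $a_{s,r},b_{s,r}$, for $0\le s\le h$ and $r\in\mathbb Z_m$, and at least one further vector. Let $x_{s,r},y_{s,r}$ be the dual coordinates. Let $\sigma$ be a further coordinate, and let $\tau=\sum_r x_{0,r}$.

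Put
$$I=\{(i_0,\dots,i_h)\in\mathbb Z_m^{h+1}:i_0+\dots+i_h=0\}.$$
Then $|I|=m^h$, and distinct members of $I$ differ in at least two positions. For $i\in I$, define
$$a_i=\sum_{s=0}^h a_{s,i_s},\qquad b_i=\sum_{s=0}^h b_{s,i_s},\qquad \ell_i=\langle a_i,b_i\rangle.$$
If $i_s\ne j_s$, then $x_{s,i_s}$ and $y_{s,i_s}$ vanish on $\ell_j$ but have no common zero among the points of $\ell_i$. So the axes are pairwise disjoint, and the construction applies.

Suppose a matching $M$ has uncovered set $R$ with $|R|<m^h/2$. The set $J=\{j\in I:a_j\notin R\}$ has more than $|R|$ elements. For $j\in J$, let
$$G_j=\prod_{s=1}^{h}y_{s,j_s}^{\,2^s}.$$
These forms all have the same degree, so each point of $R$ imposes one linear condition on their linear combinations. Hence there are coefficients $c_j$, not all zero, such that $\sum_{j\in J}c_jG_j$ vanishes on $R$. Fix $i\in J$ with $c_i\ne0$.

Since $a_i$ is covered, Lemma 5 applies to the twisted lines of $M$ with axis $\ell_i$ and gives a vector $z\notin\ell_i$. Choose a linear form $\theta$ vanishing on $\ell_i$ with $\theta(z)\ne0$. Put
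$$K=\prod_{s=h+1}^{e-1}\psi_s^{2^s},$$
where the $\psi_s$ are taken from $y_{0,i_0},\dots,y_{h,i_h}$ and each of these is used at least once. This is possible because $e-1-h\ge h+1$.

Each $F_j=\theta\,G_jK$ is a Frobenius product, and the following hold.

- On every axis other than $\ell_i$, at least two of the $\psi_s$ vanish.
- If $j\ne i$, then $\theta$ and at least one factor of $G_j$ vanish on $\ell_i$.
- $F_i$ is adapted to $\ell_i$.

The form $F=\sum_{j\in J}c_jF_j$ vanishes on $R$. But Lemmas 3, 4(i) and 5 give
$$\sum_{B\in M}F(B)=c_i\theta(z)\ne0,$$
contradicting (1). ∎

## 4. Steiner systems: proof of Theorem 2

In Section 3, no block met two axes. In a Steiner system such blocks are unavoidable, and they could be used to cover the points $a_i$. We prevent this with a second modification.

Let $e\ge6$, $L\ge3$ and $V=\ell_1\oplus\dots\oplus\ell_L$. Here $\ell_i=\langle a_i,b_i\rangle$ are the axes, and $x_i,y_i$ are the coordinates dual to $a_i,b_i$. For $i\ne j$, define the *solid* $S_{ij}=\ell_i\oplus\ell_j$ and the line $m_{ij}=\langle a_i,a_j\rangle$.

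We start from the $S(2,q+1,v)$ formed by all lines of $\mathrm{PG}(V)$.

### 4.1 The planes to be modified

Let $\mathcal P$ consist of the following planes.

- *Outer planes*: those that contain an axis and lie in no solid $S_{ij}$.
- *Inner planes*: those with $m_{ij}\subset\Pi\subset S_{ij}$ for some $i\ne j$.

For $i<j$, the inner planes of $S_{ij}$ are the two *end planes*
$$\Pi_{ij}=\langle\ell_i,a_j\rangle,\qquad \Pi_{ji}=\langle\ell_j,a_i\rangle,$$
and the $q-1$ *middle planes* $\langle a_i,a_j,\rho b_i+b_j\rangle$ with parameter $\rho\in\mathbb F^*$.

Only the lines $\ell_i$ and $m_{ij}$ can lie in two planes of $\mathcal P$. To see this, let $\Lambda\ne\ell_i$ be a line in an outer plane $\Pi\supset\ell_i$. It meets $\ell_i$ and spans $\Pi$ with it. So it lies in no solid, and consequently meets no other axis. Thus it lies in no other plane of $\mathcal P$. Also, two inner planes of $S_{ij}$ share only $m_{ij}$, and two different solids share at most an axis.

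We give each line that lies in a plane of $\mathcal P$ a single *owner*:

- The axis $\ell_i$ is owned by $\Pi_{i,i+1}$, with indices modulo $L$.
- The line $m_{ij}$ is owned by one of $\Pi_{ij},\Pi_{ji}$ that owns no axis. Such a plane exists because $L\ge3$.
- Any other such line is owned by the unique plane of $\mathcal P$ containing it.

A line of $\Pi\in\mathcal P$ that $\Pi$ does not own is *borrowed* by $\Pi$. An outer plane borrows only its axis. A middle plane borrows only $m_{ij}$. The end plane $\Pi_{ij}$ borrows one or both of $\ell_i,m_{ij}$, and nothing else.

For each $\Pi\in\mathcal P$ we shall choose a permutation $\pi_\Pi$ of its points that fixes its borrowed lines pointwise. We then replace each line owned by $\Pi$ by its image under $\pi_\Pi$.

The lines owned by $\Pi$ cover exactly the pairs in $\Pi$ that are not contained in a borrowed line. The permutation preserves this set of pairs. So the result is again an $S(2,q+1,v)$.

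### 4.2 The permutations

**Outer planes.** Use the twist of Section 2.

**Middle planes.** Put $D=q/4-2$ and
$$\mathbf v_\rho=(\rho^{2},\rho^{4},\rho^6,\dots,\rho^{2D})\in\mathbb F^D\qquad(\rho\in\mathbb F^*).$$
By the Vandermonde determinant, any $s$ of the sets $\mathbb F\mathbf v_\rho$ together span a space of dimension $e\min(s,D)$ over $\mathbb F_2$. This is at least $s$, since $eD\ge 3q/2-12\ge q-1$.

Rado's theorem [12] states that finitely many finite subsets of a vector space have linearly independent representatives if, for every $s$, any $s$ of them together span dimension at least $s$. So there are $c_\rho\in\mathbb F^*$ such that
$$\text{the vectors }c_\rho\mathbf v_\rho\ \ (\rho\in\mathbb F^*)\text{ are linearly independent over }\mathbb F_2.\tag{3}$$

In the middle plane of $S_{ij}$ with parameter $\rho$, where $i<j$, let $\pi_\Pi$ map
$$\rho b_i+b_j+\lambda(a_i+a_j)\ \longmapsto\ \rho b_i+b_j+(\lambda+c_\rho)(a_i+a_j)\qquad(\lambda\in\mathbb F)$$
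and fix all other points.

**End planes.** In $\Pi_{ij}$, for any $i\ne j$, consider the line $\Delta=\langle a_i+a_j,b_i\rangle$, which has equation $x_i=x_j$. Consider also the point $p=a_j+b_i$, which lies on none of $\Delta,\ell_i,m_{ij}$.

Let $T$ consist of $p$ and all points of $\Delta$ that lie on no borrowed line. Let $\pi_\Pi$ permute $T$ in a single cycle and fix all other points. We note two properties.

- No line contains $T$. Hence every line meeting $T$ differs from its image.
- At least one of $\ell_i,m_{ij}$ is borrowed. Hence $T$ has at most one point in $\ell_i\cup m_{ij}$.

This completes the construction. A *bent line of $S_{ij}$* is a block $\pi_\Pi(\Lambda)\ne\Lambda$, where $\Lambda$ is owned by an inner plane $\Pi$ of $S_{ij}$. Every block of the new system is a line, a twisted line or a bent line.

### 4.3 Two properties of the new system

**Lemma 7.** *Every block through $a_i$ is either a twisted line with axis $\ell_i$ and slope $0$, or a bent line of $S_{ij}$ for some $j\ne i$.*

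*Proof.* None of the permutations moves $a_i$. For inner planes this is clear from the definitions. An outer plane containing $a_i$ has axis $\ell_i$, since $\langle\ell_j,a_i\rangle$ is inner for $j\ne i$, and so its twist fixes $a_i$. Thus the block arises from a line $\Lambda$ through $a_i$.

If $\Lambda$ lies in no solid, it is owned by the outer plane $\Lambda+\ell_i$. Its image is a twisted line of slope $0$.

Otherwise $\Lambda$ lies in some $S_{ij}$ and meets $m_{ij}$, so it lies in an inner plane. Its owner $\Pi$ is then also an inner plane, and we choose $j$ so that $\Pi\subset S_{ij}$. The line $\Lambda$ contains exactly one point $r$ with $x_i=x_j$, and $r\ne a_i$.

Suppose $r$ lies on no line borrowed by $\Pi$. If $\Pi$ is a middle plane, then $r$ is moved to another point with $x_i=x_j$, which is not on $\Lambda$. If $\Pi$ is an end plane, then $r\in T$. In both cases $\pi_\Pi(\Lambda)\ne\Lambda$.

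Suppose $r$ lies on a borrowed line. That line is not $\Lambda$, so it does not contain $a_i$. It must therefore be $\ell_j$, with $\Pi=\Pi_{ji}$ and $r=b_j$. Then $\Lambda$ contains $a_i+b_j$, which is the point $p$ of $\Pi_{ji}$. So $\Lambda$ meets $T$, and again $\pi_\Pi(\Lambda)\ne\Lambda$. ∎

Call a Frobenius product *$\{i,j\}$-mixed* if at least two of its factors belong to $\{x_i,y_i\}$ and at least two belong to $\{x_j,y_j\}$.

**Lemma 8.** *Let $N$ be a nonempty family of pairwise disjoint bent lines of $S_{ij}$. Then $\sum_{B\in N}F(B)\ne0$ for some $\{i,j\}$-mixed product $F$.*

*Proof.* Bent lines from the same plane meet, so $N$ has at most one member from each inner plane. If $B=\pi_\Pi(\Lambda)$, then Lemma 3 gives $F(B)=F(B\mathbin{\triangle}\Lambda)$, where $\triangle$ denotes symmetric difference.

*Case 1: $N$ has a member from a middle plane.* Assume $i<j$. For $1\le\beta\le D$, put
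$$F_\beta=x_i\,y_i^{2\beta}\,y_j^{q-2-2\beta}.$$
The exponents $2\beta$ and $q-2-2\beta$ have complementary binary digits in positions $1,\dots,e-1$, so $F_\beta$ is a Frobenius product. Since $1\le\beta<2^{e-2}-1$, the number of binary ones in $\beta$ is between $1$ and $e-3$. Hence $F_\beta$ is mixed.

Each $F_\beta$ vanishes on both end planes. A bent line $B$ from the middle plane with parameter $\rho$ is obtained from a line by moving exactly one point, and this gives $F_\beta(B)=c_\rho\rho^{2\beta}$. Thus the vector
$$\Bigl(\sum_{B\in N}F_\beta(B)\Bigr)_{\beta=1}^{D}$$
is a nonempty sum of distinct vectors $c_\rho\mathbf v_\rho$. It is nonzero by (3).

*Case 2: all members of $N$ come from end planes.* By symmetry, assume that $N$ contains $B=\pi_\Pi(\Lambda)$ with $\Pi=\Pi_{ij}$. Put $E=B\mathbin{\triangle}\Lambda$. This is a nonempty subset of $T$ of even size.

We claim that $p\in E$ or $|E|=2$. If $\Lambda=\Delta$, then $E=\{p,\pi_\Pi(p)\}$. Otherwise $\Lambda\cap T$ consists of at most one point of $\Delta$ and possibly $p$. Then $|E|\le4$, and equality forces $p\in E$. This proves the claim.

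For any linear form $\psi$, the product
$$F=\psi\,x_j^{6}\,y_i^{q-8}$$
is mixed and vanishes on $\Pi_{ji}$. So its sum over $N$ is $F(E)$. Within $\Pi_{ij}$, the form $x_jy_i$ vanishes exactly on $\ell_i\cup m_{ij}$.

If $p\in E$, take $\psi=x_i+x_j$. Then $F$ vanishes on $\Delta$, so $F(E)=F(p)=1$.

Otherwise write $E=\{r,r'\}$ with $r\notin\ell_i\cup m_{ij}$. This is possible because $T$ has at most one point on those two lines. Choose $\psi$ with $\psi(r)\ne0$ and $\psi(r')=0$. Then $F(E)=F(r)\ne0$. ∎

### 4.4 Completion of the proof

Suppose a matching $M$ has uncovered set $R$ with $|R|<L/2$. Let $i$ be free, as given by Lemma 6.

**Step 1: for every $j\ne i$, the matching $M$ contains no bent line of $S_{ij}$.**

Suppose the set $N$ of such blocks is nonempty for some $j$, and take $F$ from Lemma 8. Choose one factor $\phi\in\{x_i,y_i\}$ of $F$. Replace that one occurrence by a linear form $\eta$ that agrees with $\phi$ on $\ell_i$ and vanishes on $R$ and on $\ell_j$. Call the resulting product $F'$.

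Then $F'$ vanishes on $R$ and agrees with $F$ on $S_{ij}$. Besides $\eta$, it has a factor in $\{x_i,y_i\}$ and two factors in $\{x_j,y_j\}$. The blocks of $M\setminus N$ contribute zero to $\sum_{B\in M}F'(B)$, for the following reasons.

- Lines contribute zero by Lemma 3.
- On $\ell_j$, both $\eta$ and the factor in $\{x_i,y_i\}$ vanish. On every other axis, the two factors in $\{x_j,y_j\}$ vanish. So twisted lines contribute zero by Lemma 4(i).
- Every solid other than $S_{ij}$ omits the index $i$ or the index $j$, so $F'$ vanishes on it. Its bent lines therefore contribute zero.

Hence $\sum_{B\in M}F'(B)=\sum_{B\in N}F(B)\ne0$, contradicting (1).

**Step 2: the block through $a_i$.**

Since $i$ is free, $a_i$ is covered. By Step 1 and Lemma 7, the block covering it is a twisted line with axis $\ell_i$ and slope $0$. Apply Lemma 5 to the twisted lines of $M$ with axis $\ell_i$, obtaining a vector $z\notin\ell_i$.

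Choose a linear form $\theta$ vanishing on $\ell_i$ with $\theta(z)\ne0$. Choose a linear form $\eta$ vanishing on $R$ and agreeing with $y_i$ on $\ell_i$. The product
$$F=\theta\,\eta^2\,y_i^{\,q-4}$$
vanishes on $R$ and is adapted to $\ell_i$.

It has at least two factors equal to $y_i$, so twisted lines with other axes contribute zero by Lemma 4(i). By Step 1, every bent line of $M$ lies in a solid on which $y_i$ vanishes, so bent lines contribute zero too. Therefore
$$\sum_{B\in M}F(B)=\theta(z)\ne0,$$
contradicting (1).

So $U\ge L/2$. Since $v<q^{2L}$, this exceeds $\frac14\log_qv$. ∎

## 5. Remaining questions

Our constructions have $t=2$, block size $2^e+1$, and special orders. They do not decide whether $U$ is bounded for other block sizes, in particular for pairs of orthogonal Latin squares ($k=4$), or for $t\ge3$. It also remains open whether $U\le(\log n)^{C(k)}$ always holds for large $n$. Theorem 1(b) shows that any such exponent must satisfy $C(2^e+1)\ge\lfloor e/2\rfloor-1$.
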